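\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}

\begin{center}
{\large\bf Identifiability of Bifactor Models with Correlated Group Factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Exact identifiability conditions for the bifactor model are known when the group factors are uncorrelated. For the extended model, in which they may correlate, the known necessary conditions and sufficient conditions do not match. We close this gap at every parameter value. Identifiability is equivalent to an explicit rank condition, to local identifiability, and to nonsingularity of the Fisher information. We then give a necessary and sufficient condition for an arbitrary pattern of prescribed zero correlations, which includes the standard and extended models as its two extremes. This condition can be checked in polynomial time unless the general and group loadings are proportional in every testlet. In that case the problem is co-NP-complete. All results hold for both continuous and probit responses.
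\end{quotation}

\section{Introduction}

In the bifactor model (Holzinger and Swineford, 1937), the items of a test are divided into testlets. Each item measures a general factor and the group factor of its testlet. The model is widely used for continuous and dichotomous responses (Gibbons and Hedeker, 1992; Reise, 2012). Its standard form has uncorrelated factors. The extended model (Jennrich and Bentler, 2012) lets the group factors correlate with one another. Between the two lie the models in which only selected pairs of group factors may correlate.

These models can fail to be identifiable at special loadings even when the test design looks adequate (Green and Yang, 2018). It is therefore useful to know exactly which parameter values are identifiable. Fang et al.\ (2021) answered this question for the standard model. For the extended model they proved a necessary condition and three sufficient conditions, and pointed out the gap between them.

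Later work has addressed related questions. Qiao, Chen and Ying (2025) gave sufficient conditions for recovering an extended bifactor model with unknown testlets. Sturma et al.\ (2025) gave sufficient conditions for generic identifiability of sparse models with uncorrelated factors. Cui and Xu (2026) characterized the block structures and orthogonality constraints under which factor scores and loadings are determined by the linear predictors, assuming that each block of loadings has full rank. In the problem considered here, the common part must also be separated from the unique variances, and blocks may be rank deficient. These two features create the gap.

This paper characterizes the identifiable parameter values for every pattern of prescribed zero correlations among the group factors. No assumption is made on testlet sizes, and loadings and correlations may vanish. The main observation is that, outside two degenerate cases that are solved separately, the general loadings of all equivalent parameters lie in an explicit linear space of dimension at most four.

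Section 2 treats linear models and Section 3 treats probit models. Section 4 covers test design, computation, and connections with earlier results. Section 5 concludes. Examples and all proofs are in the supplement that follows the references.

\section{Linear Bifactor Model and Extensions}

Let the $J$ items be partitioned into testlets $\BB_1,\dots,\BB_G$ of sizes $J_g\ge1$, with item $j$ in testlet $g_j$. The responses are
\begin{equation}\label{model}
Y_j=d_j+a_j\eta_0+b_j\eta_{g_j}+\epsilon_j .
\end{equation}
Here $\eta_0\sim N(0,1)$, $(\eta_1,\dots,\eta_G)\sim N(0,\Sigma)$ and the $\epsilon_j\sim N(0,\lambda_j)$ are independent, $\lambda_j>0$, and $\Sigma=(\sigma_{gh})$ is a positive definite correlation matrix.

A graph $\ZZ$ on $\{1,\dots,G\}$ lists the pairs for which $\sigma_{gh}=0$ is prescribed. The standard model has $\ZZ$ complete, and the extended model has no edges. The intercepts are the means, so we only need to study $\theta=(a,b,\Sigma,\lambda)$. Two parameters are \emph{equivalent} if they give the same covariance matrix
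\[
C_{ij}=a_ia_j+\sigma_{g_ig_j}b_ib_j+\lambda_j\mathbf 1\{i=j\}.
\]

\begin{definition}
A parameter $\theta$ is \emph{identifiable} if every equivalent parameter of the model arises from it by reversing the signs of factors. It is \emph{locally identifiable} if some neighborhood of it contains no other equivalent parameter of the model.
\end{definition}

For $x\in\mathbb R^J$, write $x^g$ for its subvector on $\BB_g$ and $x^{-g}$ for the remaining entries. Let $e_j$ be the $j$th unit vector and $\bar A_g=(a^g,b^g)$. Let $c_g=\mathrm{Cov}(Y,\eta_g)$, which has entries $\sigma_{gg_j}b_j$. We use the following sets from Fang et al.\ (2021).
\begin{itemize}
\item $\QQ_g=\{j\in\BB_g: b_j\ne0\}$.
\item $\HH_1=\{g: a^g\neq0\}$.
\item $\HH_2$: the testlets for which $\bar A_g$ has two disjoint sets of rows, each of rank 2.
\item $\HH_3=\{g:\mathrm{rank}\,\bar A_g=2\}$.
\end{itemize}
Testlet $g$ is \emph{isolated} if $\sigma_{gh}=0$ for all $h\ne g$. The following condition is their Condition E1N. It is necessary for every $\ZZ$ (Lemma \ref{lem:N}).
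\begin{itemize}
\item[N] $|\QQ_g|\ge2$ for all $g$, and $|\QQ_g|\ge3$ for all isolated $g$.
\end{itemize}
Under N, a testlet $k\notin\HH_3$ has $a^k=t_kb^k$ for a unique number $t_k$. We call such a testlet \emph{proportional}.

\subsection{Extended bifactor model}

For $g\in\HH_3$, define the set $\FF_g\subseteq\BB_g$ of \emph{free items} as follows.
\begin{itemize}
\item If $g$ is not isolated, $\FF_g$ consists of the items whose deletion lowers the rank of $\bar A_g$. There are at most two.
\item If $g$ is isolated, $\FF_g$ is empty when $g\in\HH_2$ and equals $\BB_g$ otherwise.
\end{itemize}
Put
\[
\LL_g=\mathrm{span}\{a,\ c_g,\ e_j\ (j\in\FF_g)\},\qquad \LL=\bigcap_{g\in\HH_3}\LL_g ,
\]
where $c_g$ is omitted if $g$ is isolated. The space $\LL$ always contains $a$.

\begin{theorem}\label{thm:ext}
Under the linear extended bifactor model, the following are equivalent for every $\theta$.
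\begin{itemize}
\item[(i)] $\theta$ is identifiable.
\item[(ii)] $\theta$ is locally identifiable.
\item[(iii)] The Fisher information at $\theta$ is nonsingular.
\item[(iv)] Condition N holds, $|\HH_3|\ge2$, and $\dim\LL=1$.
\end{itemize}
\end{theorem}

Thus, in this model, the usual rank check on the information matrix decides global identifiability. The next result turns (iv) into conditions that can be read from the parameters. A \emph{doublet} is a testlet in $\HH_3$ for which $\bar A_g$ has exactly two nonzero rows.

\begin{proposition}\label{prop:ext}
Suppose that N holds and $|\HH_3|\ge2$. Then $\dim\LL=1$ if and only if one of the following holds.
\begin{itemize}
\item[E1] $|\HH_3|\ge3$, and there is no nonzero $z\in\mathbb R^G$ that is a multiple of the $g$th column of $\Sigma$ for every $g\in\HH_3$. In this comparison the $g$th entry is disregarded when $g$ is a doublet.
\item[E2] $|\HH_3|=2$, and the vectors $a$ and $c_g$ ($g\in\HH_3$ not isolated) are linearly independent after all free items are deleted.
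\end{itemize}
Moreover, $\dim\LL\le2$ when $|\HH_3|\ge3$.
\end{proposition}

No two columns of $\Sigma$ are proportional. Hence E1 can fail only if all testlets in $\HH_3$, with at most one exception, are doublets.

\subsection{Partially correlated bifactor model}

Now let $\ZZ$ be arbitrary, and assume N. Call $\theta$ \emph{regular} if $|\HH_3|\ge2$, or if $\HH_3=\{g\}$ and $a^{-g},c_g^{-g}$ are linearly independent. For regular $\theta$, any $x\in\LL$ and $g\in\HH_3$ determine unique coefficients by
\begin{equation}\label{coord}
x^{-g}=p_ga^{-g}+q_gc_g^{-g},\qquad x^g=\alpha_ga^g+\beta_gb^g,
\end{equation}
with $q_g=0$ if $g$ is isolated. The quadratic form
\[
\omega(x)=p_g\alpha_g+q_g\beta_g
\]
does not depend on $g$, and $\omega(a)=1$. These facts are verified in Supplement B.

For proportional $k$ we have $x^k=\tau_k(x)b^k$, with $\tau_k$ linear and $\tau_k(a)=t_k$. Let $\LL_\ZZ$ be the subspace of those $x\in\LL$ for which $x^g$ is a multiple of $a^g$ whenever $g\in\HH_3$ has a $\ZZ$-neighbor in $\HH_1$. On $\LL_\ZZ$, consider the equations
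\begin{equation}\label{E}
\omega(x)=1,\qquad \tau_k(x)\tau_l(x)=t_kt_l\quad\text{for }\{k,l\}\in\ZZ\text{ with }k,l\notin\HH_3 .
\end{equation}
Finally, call $x$ \emph{feasible} if $C-xx^T$ is the covariance matrix of a model (\ref{model}) with zero general loadings and no prescribed zero correlations. Lemma \ref{lem:feas} gives an elementary test for this.

\begin{theorem}\label{thm:Z}
Under the linear bifactor model with any graph $\ZZ$, the parameter $\theta$ is identifiable if and only if N and one of the following conditions hold.
\begin{itemize}
\item[Z1] $\HH_3$ is empty and, with $t=(t_1,\dots,t_G)^T$, both of the following hold.
\begin{itemize}
\item[(a)] Every component of the subgraph of $\ZZ$ on $\HH_1$ contains an odd cycle, and every testlet outside $\HH_1$ has a $\ZZ$-neighbor in $\HH_1$.
\item[(b)] $\Sigma+tt^T-t't'^T$ is not positive definite for any $t'$ obtained from $t$ by reversing the signs on some, but not all, of these components.
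\end{itemize}
\item[Z2] $\HH_3$ has one element, say $\HH_3=\{1\}$, and, with $t=(t_k)_{k\ge2}$ and $s=(\sigma_{1k})_{k\ge2}$, one of the following holds.
\begin{itemize}
\item[(a)] $s=0$, and at least two of these three statements are true: $1\in\HH_2$; $\ZZ$ has an edge $\{1,k\}$ with $t_k\ne0$; $\ZZ$ has an edge $\{k,l\}$, $k,l\ge2$, with $t_kt_l\ne0$.
\item[(b)] $t=0$, $1\in\HH_2$, $a$ has at least three nonzero entries, and $\ZZ$ has an edge $\{k,l\}$, $k,l\ge2$, with $s_ks_l\ne0$.
\end{itemize}
\item[Z3] $\theta$ is regular, and (\ref{E}) has no feasible solution in $\LL_\ZZ$ other than $\pm a$.
\end{itemize}
\end{theorem}

Condition Z3 requires no search. By the next result, at most one vector has to be tested.

\begin{proposition}\label{prop:Z}
Suppose that N holds and $\theta$ is regular. Let $m=\dim\LL_\ZZ$. Then $m\le4$ and the following hold.
\begin{itemize}
\item[(a)] If $m=1$, then $\theta$ is identifiable.
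\item[(b)] If $m=4$, or if $m=3$ and $|\HH_3|=2$, then $\theta$ is not locally identifiable.
\item[(c)] Otherwise $m=2$, or $m=3$ and $\HH_3=\{1\}$, say. If $m=2$, let $y\in\mathbb R^2$ be the coordinates of $x$ in a basis of $\LL_\ZZ$ that starts with $a$. If $m=3$, let $y=(p_1,q_1)^T$. The equations (\ref{E}), with the first omitted when $m=3$, have the form $y^TSy=S_{11}$ for symmetric $2\times2$ matrices $S$.

If these matrices span a space of dimension at most one, or all have $S_{11}=0$, then $\theta$ is not locally identifiable. Otherwise the equations have at most one pair of solutions $\pm y^*$ besides $\pm(1,0)^T$, and Z3 is decided by testing at most one vector $x^*$, computed from $y^*$, for feasibility.
\end{itemize}
\end{proposition}

The feasibility test cannot be dropped. In Example \ref{ex:lambda}, identifiability depends on the size of one unique variance, although local identifiability holds throughout.

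\section{Extensions to Dichotomous Responses}

In the probit model, the responses are independent given the factors, and
\[
P(Y_j=1\mid\eta)=\Phi(d_j+a_j\eta_0+b_j\eta_{g_j}).
\]
The factors are distributed as in Section 2.

\begin{theorem}\label{thm:probit}
For any $\ZZ$, the probit parameter $(d,a,b,\Sigma)$ is identifiable, is locally identifiable, or has nonsingular Fisher information if and only if the linear parameter $(a,b,\Sigma,\mathbf 1)$ has the same property. Hence Theorems \ref{thm:ext} and \ref{thm:Z} hold for the probit model, with $C$ computed at $\lambda=\mathbf 1$.
\end{theorem}

\section{Remarks}

\subsection{Test design}

Before data are collected, only the testlet sizes and $\ZZ$ are known. Call a pair of testlets \emph{open} if it is not an edge of $\ZZ$.

\begin{corollary}\label{cor}
Suppose that $G\ge2$, that every $J_g\ge2$, and that $J_g\ge3$ if $g$ belongs to no open pair. Then the model is identifiable at almost every parameter, except in the following designs.
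\begin{itemize}
\item[(a)] $G=2$, the pair is not open, and $J_1=J_2=3$.
\item[(b)] $G=2$, the pair is open, and $\min(J_1,J_2)=2$.
\item[(c)] $G\ge3$, every $J_g=2$, and the open pairs form a triangle or a star.
\end{itemize}
In these designs, and in all designs that violate the hypotheses, almost every parameter is nonidentifiable.
\end{corollary}

For example, the extended model with two items per testlet is identifiable almost everywhere exactly when $G\ge4$. With $G=3$ it fails, although it has no more parameters than moments.

\subsection{Computation}

Condition Z1(b) involves exponentially many sign patterns. Unless $\mathrm P=\mathrm{NP}$, it has no efficiently checkable replacement.

\begin{theorem}\label{thm:np}
Given the testlets, $\ZZ$, and a rational parameter $\theta$, deciding identifiability is co-NP-complete. The problem can be solved in polynomial time when $\HH_3$ is nonempty.
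\end{theorem}

\subsection{Connections}

Theorem 1 of Fang et al.\ (2021) states that the standard model is identifiable exactly when all $|\QQ_g|\ge3$ and either $|\HH_1|\ge3$, or $|\HH_1|=2$ and $\HH_2\ne\emptyset$. This is the case of Theorem \ref{thm:Z} in which $\ZZ$ is complete. Conditions Z1, Z2(a) and Z3 give it for $|\HH_3|=0$, $|\HH_3|=1$ and $|\HH_3|\ge2$, respectively.

For the extended model, their necessary condition is N together with $|\HH_3|\ge2$. Their sufficient conditions E1S--E3S are special cases of Proposition \ref{prop:ext}. Each of them provides two testlets in $\HH_3$ that are not doublets, which gives E1 if $|\HH_3|\ge3$. If $|\HH_3|=2$, they also ensure that one of the two has no free items, which gives E2.

Several ingredients come from earlier work. Lemmas \ref{lem:N} and \ref{lem:two} restate arguments of Fang et al.\ (2021), and the three-item formula used in them is classical (Anderson and Rubin, 1956). The odd-cycle condition in Z1(a) is that of Stanghellini (1997) and Vicard (2000) for one-factor models with correlated residuals; see also Leung, Drton and Hara (2016). The composite used in Lemma \ref{lem:nec} is in the spirit of instrumental variables for factor analysis (Madansky, 1964).

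\section{Discussion}

The identifiable parameters of linear and probit bifactor models are now determined for every pattern of zero correlations among the group factors. In the extended model, every failure of identifiability comes with a continuum of equivalent parameters. With partial constraints, a second isolated solution can occur, and a local rank check does not detect it.

We have not treated the two-tier model or the logistic link. Both fall outside the present argument, which uses a single general factor and the reduction of the response distribution to a covariance matrix.

\section*{References}
{\small
\begin{list}{}{\leftmargin 1.5em \itemindent -1.5em \itemsep 0pt}
\item Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. \emph{Proc.\ Third Berkeley Symp.} \textbf{5}, 111--150.
\item Cui, C. and Xu, G. (2026). Statistical analysis of block structured latent variable models. arXiv:2608.10328.
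\item Fang, G., Guo, J., Xu, X., Ying, Z. and Zhang, S. (2021). Identifiability of bifactor models. \emph{Statistica Sinica} \textbf{31}, 2309--2330. Numbering follows arXiv:2012.12196.
\item Gibbons, R. D. and Hedeker, D. R. (1992). Full-information item bi-factor analysis. \emph{Psychometrika} \textbf{57}, 423--436.
\item Green, S. and Yang, Y. (2018). Empirical underidentification with the bifactor model: A case study. \emph{Educ.\ Psychol.\ Meas.} \textbf{78}, 717--736.
\item Holzinger, K. J. and Swineford, F. (1937). The bi-factor method. \emph{Psychometrika} \textbf{2}, 41--54.
\item Jennrich, R. I. and Bentler, P. M. (2012). Exploratory bi-factor analysis: The oblique case. \emph{Psychometrika} \textbf{77}, 442--454.
\item Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.
\item Leung, D., Drton, M. and Hara, H. (2016). Identifiability of directed Gaussian graphical models with one latent source. \emph{Electron.\ J. Stat.} \textbf{10}, 394--422.
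\item Madansky, A. (1964). Instrumental variables in factor analysis. \emph{Psychometrika} \textbf{29}, 105--113.
\item Qiao, J., Chen, Y. and Ying, Z. (2025). Exact exploratory bi-factor analysis: A constraint-based optimisation approach. \emph{Psychometrika}; arXiv:2409.00679.
\item Reise, S. P. (2012). The rediscovery of bifactor measurement models. \emph{Multivar.\ Behav.\ Res.} \textbf{47}, 667--696.
\item Stanghellini, E. (1997). Identification of a single-factor model using graphical Gaussian rules. \emph{Biometrika} \textbf{84}, 241--244.
\item Sturma, N., Kranzlmueller, M., Portakal, I. and Drton, M. (2025). Matching criterion for identifiability in sparse factor analysis. arXiv:2502.02986.
\item Vicard, P. (2000). On the identification of a single-factor model with correlated residuals. \emph{Biometrika} \textbf{87}, 199--205.
\end{list}}

\clearpage
\appendix
\begin{center}{\large\bf Supplement}\end{center}

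\section{Illustrative Examples}

\begin{example}
Consider the extended model with three testlets, all in $\HH_3$, and assume N. Let testlets 2 and 3 be doublets, let testlet 1 not be a doublet, and let $\sigma_{12}\sigma_{13}\ne0$. The vector $z$ in E1 must be a multiple of $(1,\sigma_{12},\sigma_{13})^T$. Hence $\theta$ is identifiable if and only if $\sigma_{23}\neq\sigma_{12}\sigma_{13}$. The earlier conditions decide neither case.
\end{example}

\begin{example}
Consider the extended model in which testlets 1 and 2 are doublets and all others are proportional, and assume N. By E2, $\theta$ is identifiable if and only if the vectors $(t_k,\sigma_{1k},\sigma_{2k})$, $k\ge3$, span $\mathbb R^3$.
\end{example}

\begin{example}\label{ex:lambda}
Take four testlets of three items each, with $\ZZ=\{\{1,2\},\{3,4\}\}$ and all $b_j=1$. Let $a^1=(1,1,0)^T$ and let all other $a_j=0.7$. Let $\sigma_{13}=\sigma_{14}=0.3$ and let all other correlations vanish.

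Then $\HH_3=\{1\}$, $\FF_1=\{3\}$, and $\LL_\ZZ$ consists of the vectors $pa+q(c_1-e_3)$. The equations (\ref{E}) read $p(p+q)=1$ and $(p+3q/7)^2=1$. Their solutions are $\pm(1,0)$ and $\pm(3/4,7/12)$. The second solution requires
\[
b'^1=\pm(\sqrt2/3,\ \sqrt2/3,\ 3/\sqrt2)^T,\qquad \lambda_3'=\lambda_3-7/2 .
\]
It leaves the other unique variances unchanged and has a diagonally dominant $\Sigma'$. So $\theta$ is always locally identifiable, and it is identifiable if and only if $\lambda_3\le7/2$.
\end{example}

\section{Proofs for Extended Bifactor Models}

Write $M\doteq M'$ if two matrices agree off the diagonal. Let $\Lambda=\mathrm{diag}(\lambda)$, and let $V_g$ be the column space of $\bar A_g$. Primes refer to a second parameter.

\begin{lemma}\label{lem:N}
Let $\ZZ$ be arbitrary. (a) If N fails, then $\theta$ is not locally identifiable. (b) If N holds and $\theta'$ is equivalent to $\theta$ with $a'=\pm a$, then $\theta'$ equals $\theta$ up to signs.
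\end{lemma}

\begin{proof}
(a) Let $r$ be close to 1. If $g$ is isolated and $|\QQ_g|=2$, multiply its two nonzero group loadings by $r$ and $1/r$. If $g$ is isolated and $b^g=0$, give one of its items a small group loading. In the remaining cases $|\QQ_g|\le1$; multiply $b^g$ by $r$ and divide each $\sigma_{gh}$, $h\ne g$, by $r$. Each change affects only the diagonal of $C$, which is restored by adjusting $\lambda$.

(b) Let $R=C-aa^T$. For $i\in\QQ_g$, Condition N provides $j\in\QQ_g\setminus\{i\}$ and an item $k\ne i,j$ with $R_{jk}\ne0$. Then $b_i'^2=R_{ij}R_{ik}/R_{jk}=b_i^2$. Since $b_i'b_l'=b_ib_l$ for all $l\in\BB_g\setminus\{i\}$, we get $b'^g=\pm b^g$. The correlations and unique variances follow.
\end{proof}

\begin{lemma}\label{lem:two}
Let the two-column matrix $(w,v)$ have rank 2, and let $v$ have at least three nonzero entries.
\begin{itemize}
\item[(a)] There is no $\kappa$ with $vv^T\doteq\kappa ww^T$.
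\item[(b)] If there are two disjoint sets of rows of rank 2, then $vv^T+\kappa ww^T\doteq v'v'^T$ implies $\kappa=0$.
\item[(c)] Otherwise such a $v'$ exists for all small $\kappa$, and $v'\to v$ as $\kappa\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We would have $\kappa\ne0$, and $w$ and $v$ would have the same support. On it, the ratios $v_i/w_i$ would have all pairwise products equal to $\kappa$. There are at least three ratios, so they would be equal, contradicting rank 2.

(b) Take two disjoint pairs of independent rows. The corresponding $2\times2$ off-diagonal minor is a nonzero multiple of $\kappa$ on the left and is zero on the right.

(c) Join two nonzero rows if they are not parallel. This graph has no isolated vertex and no two disjoint edges, so it is a triangle or a star. For a triangle, let $M=vv^T+\kappa ww^T$ and set $v_i'=\mathrm{sgn}(v_i)(M_{ij}M_{ik}/M_{jk})^{1/2}$ on the three nonzero rows, with $v_i'=0$ elsewhere. For a star with center $j$, there is a number $r$ with $w_i=rv_i$ for all $i\ne j$. Set
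\[
v_i'=v_i(1+\kappa r^2)^{1/2}\quad(i\ne j),\qquad v_j'=(v_j+\kappa rw_j)(1+\kappa r^2)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rot}
Suppose that N holds and testlets $2,\dots,G$ are proportional. If $p^2+q^2=1$, the extended model has an equivalent parameter with general loadings $pa+qc_1$. It depends continuously on $(p,q)$ and equals $\theta$ at $(1,0)$.
\end{lemma}

\begin{proof}
The common part of testlet $k\ge2$ is $b^k\xi_k$, where $\xi_k=t_k\eta_0+\eta_k$. Put $\eta_0'=p\eta_0+q\eta_1$ and $\eta_1'=-q\eta_0+p\eta_1$. Let $\eta_k'$ be the standardized residual of $\xi_k$ after regression on $\eta_0'$. The new factors have a nonsingular covariance matrix and give a bifactor representation of $Y$.
\end{proof}

We next verify (\ref{coord}) for regular $\theta$ satisfying N. Let $g\in\HH_3$.

If $g$ is not isolated, then $a^{-g}$ and $c_g^{-g}$ are linearly independent. This is assumed when $|\HH_3|=1$. Otherwise take $h\in\HH_3\setminus\{g\}$; then $c_g^h$ is a multiple of $b^h$, $a^h$ is not, and $c_g^{-g}\neq0$. Moreover, $j\in\FF_g$ if and only if $e_j^g\in V_g$, so $x^g\in V_g$ for $x\in\LL$. For $j\in\FF_g$, the coefficient of $a^g$ in $e_j^g$ is nonzero, because $|\QQ_g|\ge2$.

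If $g$ is isolated, then there is another $h\in\HH_3$, and $a^{-g}\neq0$. Whenever $g,h\in\HH_3$ are distinct, we have $x^g=p_ha^g+q_h\sigma_{gh}b^g$. Thus (\ref{coord}) holds in all cases, and
\begin{equation}\label{omega}
\omega(x)=p_gp_h+\sigma_{gh}q_gq_h ,
\end{equation}
which shows that $\omega$ does not depend on $g$.

\begin{lemma}\label{lem:nec}
Suppose that N holds and $\theta$ is regular. If $\theta'$ is equivalent to $\theta$, then $x=a'$ lies in $\LL$ and $\omega(x)=1$.
\end{lemma}

\begin{proof}
Fix $g\in\HH_3$. The covariances between testlet $g$ and the other items give
\begin{equation}\label{cross}
\bar A_g\,(a^{-g},c_g^{-g})^T=\bar A_g'\,(a'^{-g},c_g'^{-g})^T .
\end{equation}
We claim that $\bar A_g'$ has rank 2. If $g$ is not isolated, multiplying (\ref{cross}) by a right inverse of $(a^{-g},c_g^{-g})^T$ gives $\bar A_g=\bar A_g'T$. The matrix $T$ is invertible because $\bar A_g$ has a left inverse. If $g$ is isolated, the left side of (\ref{cross}) is $a^g(a^{-g})^T\neq0$. Were $\bar A_g'$ of rank 1, both its columns would be multiples of $a^g$. The covariances within the testlet would then contradict Lemma \ref{lem:two}(a).

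Choose $u\in\mathbb R^J$ supported on $\BB_g$ with $(u^g)^T\bar A_g'=(1,0)$, and put $(p,q)=(u^g)^T\bar A_g$. Computing $Cu$ under both parameters gives
\begin{equation}\label{key}
x=pa+qc_g+(\Lambda-\Lambda')u,\qquad u^Tx=1 .
\end{equation}

Suppose that $g$ is not isolated. The block of $\Lambda-\Lambda'$ on $\BB_g$ equals $\bar A_g'\bar A_g'^T-\bar A_g\bar A_g^T$, whose columns lie in $V_g$. Hence $\lambda_j=\lambda_j'$ for $j\in\BB_g\setminus\FF_g$, and (\ref{key}) gives $x\in\LL_g$. Also $u^Tx=p\alpha_g+q\beta_g$, so this quantity equals 1.

Suppose that $g$ is isolated. Then (\ref{key}) gives $x^{-g}=pa^{-g}$, so $x\in\LL_g$ if $g\notin\HH_2$. Applying (\ref{key}) to another $h\in\HH_3$ gives $x^g=\alpha a^g$ for some $\alpha$, and $1=u^Tx=p\alpha$. Within the testlet,
\[
b^g(b^g)^T+(1-\alpha^2)a^g(a^g)^T\doteq b'^g(b'^g)^T .
\]
If $g\in\HH_2$, Lemma \ref{lem:two}(b) gives $\alpha^2=1$. Then $\alpha=p$ and $x=pa\in\LL_g$.
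\end{proof}

\begin{lemma}\label{lem:suf}
Suppose that N holds and $\theta$ is regular. For every $x\in\LL$ close enough to $a$ with $\omega(x)=1$, the extended model has an equivalent parameter with general loadings $x$. It tends to $\theta$ as $x\to a$.
\end{lemma}

\begin{proof}
Let $R=C-xx^T$. For each $g$ we find a vector $w^g$ and a number $\psi_{gg}$, tending to $b^g$ and 1, such that
\begin{itemize}
\item the columns of $R[\BB_g,\BB_h]$ are multiples of $w^g$ for all $h\ne g$;
\item $R[\BB_g,\BB_g]\doteq\psi_{gg}w^g(w^g)^T$.
\end{itemize}
By symmetry, $R[\BB_g,\BB_h]=\psi_{gh}w^g(w^h)^T$ for $h\neq g$, and $\Psi=(\psi_{gh})$ tends to $\Sigma$. The required parameter then has $b'^g=\psi_{gg}^{1/2}w^g$, $\Sigma'$ the correlation matrix of $\Psi$, and $\lambda_j'=R_{jj}-b_j'^2$. Positivity holds by continuity.

If $g$ is proportional, then $a^g$ and $x^g$ are multiples of $b^g$, and $w^g=b^g$ works.

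If $g\in\HH_3$ is isolated, then $x^g=\alpha_ga^g$, $x^{-g}=p_ga^{-g}$ and $\alpha_gp_g=1$. So $R[\BB_g,\BB_h]=0$ for $h\ne g$. If $g\in\HH_2$, then $x=a$. Otherwise take $w^g$ from Lemma \ref{lem:two}(c) with $\kappa=1-\alpha_g^2$, and $\psi_{gg}=1$.

Let $g\in\HH_3$ be nonisolated, and write $x=p_ga+q_gc_g+\sum_{j\in\FF_g}z_je_j$. Choose $u\in\mathbb R^{\BB_g}$, continuously in $x$, with $u^T\bar A_g=(p_g,q_g)$. Then $u^Tx^g=\omega(x)=1$. The vectors of $V_g$ orthogonal to $u$ are the multiples of
\[
w^g=p_gb^g-q_ga^g .
\]
For $j\notin\BB_g$, the column $R[\BB_g,j]$ lies in $V_g$. Its inner product with $u$ is $p_ga_j+q_g\sigma_{gg_j}b_j-x_j=0$, so it is a multiple of $w^g$.

For $j\in\FF_g$, the entry $u_j=u^Te_j^g$ tends to the nonzero coefficient of $a^g$ in $e_j^g$. We can therefore define
\[
M=\bar A_g\bar A_g^T-x^g(x^g)^T+\sum_{j\in\FF_g}\frac{z_j}{u_j}\,e_j^g(e_j^g)^T .
\]
This matrix is symmetric, its columns lie in $V_g$, and $Mu=0$. Hence $M=\psi_{gg}w^g(w^g)^T$. Finally, $M\doteq R[\BB_g,\BB_g]$, and $M\to b^g(b^g)^T$ as $x\to a$.
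\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
There are finitely many sign changes, so (i) implies (ii). The Gaussian information is nonsingular exactly when the Jacobian of $\theta\mapsto C$ is injective, so (iii) implies (ii).

Assume (ii). Lemma \ref{lem:N}(a) gives N, and Lemma \ref{lem:rot} gives $|\HH_3|\ge2$. Suppose that $v\in\LL$ is not a multiple of $a$. For small $r$, the vectors $(a+rv)/\omega(a+rv)^{1/2}$ and Lemma \ref{lem:suf} contradict (ii). Thus (iv) holds.

Assume (iv). By Lemma \ref{lem:nec}, an equivalent parameter has $a'=ra$ with $r^2=1$. Lemma \ref{lem:N}(b) then gives (i).

To prove (iii), let $\dot\theta$ be a null vector of the Jacobian. Over the ring $\mathbb R[\varepsilon]/(\varepsilon^2)$, the parameter $\theta'=\theta+\varepsilon\dot\theta$ has covariance matrix $C$. Here $\bar A_g'$ automatically has a left inverse for $g\in\HH_3$, since it reduces to $\bar A_g$ modulo $\varepsilon$. The remaining steps in Lemmas \ref{lem:N}(b), \ref{lem:two}(b) and \ref{lem:nec} are polynomial identities and divisions by units, so they hold over this ring. They give $\dot a\in\LL$, hence $\dot a=ra$, and
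\[
1=\omega(a+\varepsilon\dot a)=1+2\varepsilon r .
\]
So $\dot a=0$. The proof of Lemma \ref{lem:N}(b) then gives $\dot b=0$, $\dot\Sigma=0$ and $\dot\lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Let $\HH_3=\{g,h\}$. The sets $\FF_g$ and $\FF_h$ are disjoint, so $x\in\LL$ is determined by $(p_g,q_g,p_h,q_h)$. A tuple occurs exactly when
\[
(p_g-p_h)a+q_gc_g-q_hc_h=0\quad\text{outside }\FF_g\cup\FF_h ,
\]
with $q=0$ for isolated testlets. The multiples of $a$ correspond to the tuples $(p,0,p,0)$. This gives E2.

Let $|\HH_3|\ge3$ and $x\in\LL$. Comparing (\ref{coord}) for $g$ and $h$ on a third testlet of $\HH_3$ gives $p_g=p_h$. Call the common value $p$. Then $x^k=pa^k+z_kb^k$ for all $k$, for some $z\in\mathbb R^G$.

For nonisolated $g\in\HH_3$, a vector of this form lies in $\LL_g$ exactly when, for some $q_g$, we have $z_k=q_g\sigma_{gk}$ for $k\ne g$ and $(z_g-q_g)b^g$ is supported on $\FF_g$. Since $|\QQ_g|\ge2$, the last requirement says that $z_g=q_g$ or $g$ is a doublet. This is the condition in E1.

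If some $g\in\HH_3$ is isolated, both $x\in\LL$ and the condition in E1 force $z=0$. Indeed, $g$ forces $z_k=0$ for $k\neq g$, and another $h\in\HH_3$ forces $z_g=q_h\sigma_{gh}=0$. In all cases, therefore, $\dim\LL-1$ is the dimension of the space of vectors $z$ described in E1.

For each $g\in\HH_3$, this space lies in the span of the $g$th column of $\Sigma$ and the $g$th unit vector. If it had dimension 2, it would contain at least three unit vectors, which is impossible. Hence $\dim\LL\le2$.
\end{proof}

\section{Proofs for Partially Correlated Bifactor Models}

For $\{g,h\}\in\ZZ$ we have $C[\BB_g,\BB_h]=a^g(a^h)^T$. Hence the general loadings $x$ of any equivalent parameter of the model satisfy
\begin{equation}\label{zc}
x^g(x^h)^T=a^g(a^h)^T\qquad\text{for all }\{g,h\}\in\ZZ .
\end{equation}
Conversely, if an equivalent parameter of the extended model satisfies (\ref{zc}), then $\sigma_{gh}'b'^g(b'^h)^T=0$ on $\ZZ$. It therefore obeys $\ZZ$, once the correlations of any group factor with zero loadings are set to zero.

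\begin{proof}[Proof of Theorem \ref{thm:Z}]
By Lemma \ref{lem:N} we may assume N, and it suffices to decide whether every equivalent parameter has $x=a'=\pm a$.

\medskip
\noindent\textbf{Case 1: $\HH_3$ is empty.}
Suppose that $t_g't_h'=t_gt_h$ on $\ZZ$ and that $\Psi=\Sigma+tt^T-t't'^T$ is positive definite. Then $x^g=t_g'b^g$, $b'^g=\psi_{gg}^{1/2}b^g$, the correlation matrix of $\Psi$, and $\lambda'=\lambda$ define an equivalent parameter of the model. So Z1(b) is necessary whenever Z1(a) holds.

Condition Z1(a) is also necessary. On a bipartite component, multiply $t$ by $r$ on one side and by $1/r$ on the other, with $r$ close to 1. If $g\notin\HH_1$ has no neighbor in $\HH_1$, give $t_g'$ a small nonzero value.

Now assume Z1, and let $\theta'$ be equivalent to $\theta$. By (\ref{zc}), $x^g=r_ga^g$ for $g\in\HH_1$, with $r_gr_h=1$ along edges. Odd cycles and connectedness make $r_g$ a constant sign on each component. Also $x^g=0$ for $g\notin\HH_1$. Thus $x^g=t_g'b^g$, where $t'$ differs from $t$ by signs on components.

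The matrix $\Psi$ now has unit diagonal, and $\sigma'_{g_ig_j}b_i'b_j'=\psi_{g_ig_j}b_ib_j$ for $i\ne j$. If row $g$ of $\Psi$ has a nonzero off-diagonal entry, then $b'^g$ is a multiple of $b^g$, and $|\QQ_g|\ge2$ gives $b'^g=\pm b^g$. On these testlets $\Psi$ agrees with $\Sigma'$ up to sign changes. Its other rows are unit vectors. So $\Psi$ is positive definite, and Z1(b) gives $t'=\pm t$.

\medskip
\noindent\textbf{Case 2: $\HH_3=\{1\}$ and $\theta$ is not regular.}
This means that $t$ and $s$ are linearly dependent, as they are under Z2. Write $t=f\cos\phi$ and $s=f\sin\phi$ with $f\in\mathbb R^{G-1}$. Put
\begin{align*}
\zeta&=\eta_0\cos\phi+\eta_1\sin\phi, & w&=a^1\cos\phi+b^1\sin\phi,\\
\zeta^\perp&=-\eta_0\sin\phi+\eta_1\cos\phi, & v&=-a^1\sin\phi+b^1\cos\phi .
\end{align*}
The common part of testlet 1 is $w\zeta+v\zeta^\perp$. With $\xi_k$ as in Lemma \ref{lem:rot}, we have $\mathrm{Cov}(\zeta,\xi_k)=f_k$ and $\mathrm{Cov}(\zeta^\perp,\xi_k)=0$. The rotation $\eta_0'=\zeta\cos\phi'-\zeta^\perp\sin\phi'$ gives
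\[
x^1=w\cos\phi'-v\sin\phi',\qquad x^k=f_kb^k\cos\phi'\quad(k\ge2).
\]

If $f=0$, every rotation satisfies (\ref{zc}). If $t\ne0$ and $s\ne0$, take $\phi'=-\phi$. This changes $a^1$ and keeps $a^{-1}\neq0$ fixed. It satisfies (\ref{zc}), because an edge $\{1,k\}$ forces $s_k=0$ and hence $f_k=0$. In both situations $\theta$ is not identifiable, and Z2 fails.

We may thus assume that $f\ne0$ and $\phi\in\{0,\pi/2\}$. If $v$ has at most two nonzero entries, then $\phi=\pi/2$ by N, and $a$ has one or two nonzero entries. Rescaling these by $r$ and $1/r$ and adjusting $\lambda$ gives nonidentifiability. Assume from now on that $v$ has at least three nonzero entries.

Let $\theta'$ be equivalent to $\theta$, and let $\tilde f=(f_kb^k)_{k\ge2}$. The left side of (\ref{cross}) is $w\tilde f^T\ne0$. As in Lemma \ref{lem:nec}, Lemma \ref{lem:two}(a) shows that $\bar A_1'$ has rank 2. Hence there is $(p,q)\neq0$ with
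\[
w=px^1+qb'^1,\qquad x^{-1}=p\tilde f,\qquad c_1'^{-1}=q\tilde f .
\]
With $\gamma^2=p^2+q^2$, we have $\bar A_1'\bar A_1'^T=ww^T/\gamma^2+v'v'^T$ for some $v'$. Lemma \ref{lem:two}(b) and the prescribed zeros now give three constraints:
\begin{itemize}
\item $p^2+q^2=1$, if $1\in\HH_2$;
\item $q=0$, if $\ZZ$ has an edge $\{1,k\}$ with $f_k\ne0$;
\item $p^2=\cos^2\phi$, if $\ZZ$ has an edge $\{k,l\}$, $k,l\ge2$, with $f_kf_l\ne0$.
\end{itemize}

Conversely, every $(p,q)$ near $(\cos\phi,\sin\phi)$ that meets the applicable constraints is attained. To see this, replace $w$ by $w/\gamma$ and $f$ by $\gamma f$. If $\gamma\neq1$, also replace $v$ by the vector from Lemma \ref{lem:two}(c) with $\kappa=1-\gamma^{-2}$. Keep $\mathrm{Cov}(\xi)$ fixed and adjust $\lambda$. This preserves $C$, and it preserves positivity for $\gamma$ near 1. Then rotate by the angle $\phi'$ with $(p,q)=\gamma(\cos\phi',\sin\phi')$. The last two constraints ensure that $\ZZ$ is obeyed.

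Let $\phi=0$. Any two of the constraints force $(p,q)=(\pm1,0)$ and hence $x=\pm a$. One constraint alone leaves a curve through $(1,0)$. This gives Z2(a).

Let $\phi=\pi/2$. The second constraint cannot apply, and unless both others do, a curve through $(0,1)$ remains. If both apply, then $x^{-1}=0$ and $b'^1=\pm b^1$. Hence $x^1(x^1)^T\doteq a^1(a^1)^T$, and the three nonzero entries of $a$ give $x=\pm a$. This gives Z2(b).

\medskip
\noindent\textbf{Case 3: $\theta$ is regular.}
By Lemma \ref{lem:nec}, it suffices to consider $x\in\LL$ with $\omega(x)=1$. Take an edge $\{g,k\}$ with $g\in\HH_3$. Then $x^k=p_ga^k$. If $a^k=0$, the equation (\ref{zc}) for this edge holds. Otherwise it says that $p_gx^g=a^g$. Since $\omega(x)=1$, this is equivalent to $x^g$ being a multiple of $a^g$. For an edge between proportional testlets, (\ref{zc}) is the corresponding equation in (\ref{E}).

Thus the general loadings of the equivalent parameters are exactly the feasible solutions of (\ref{E}) in $\LL_\ZZ$. This gives Z3.
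\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
By Lemma \ref{lem:suf} and Case 3 above, $\theta$ is not locally identifiable if $a$ is a nonisolated solution of (\ref{E}).

If $|\HH_3|\ge3$, then $m\le2$. If $|\HH_3|=2$, then $\LL$ embeds in $\mathbb R^4$. If $\HH_3=\{1\}$, then $\dim\LL=2+|\FF_1|\le4$, and the constraint defining $\LL_\ZZ$, when present, lowers the dimension by one. So $m\le4$. Part (a) follows from $\omega(ra)=r^2$.

(b) If $\HH_3=\{1\}$ and $m=4$, then testlet 1 is a doublet and $\LL_\ZZ=\LL$. Replacing $a^1$ by $a^1+\beta b^1$ gives a line of solutions.

Let $\HH_3=\{1,2\}$ and $m\ge3$. On $\LL$ we have
\begin{equation}\label{tau}
\tau_k=t_kp_1+\sigma_{1k}q_1=t_kp_2+\sigma_{2k}q_2\qquad(k\ge3).
\end{equation}
If all triples $(t_k,\sigma_{1k},\sigma_{2k})$ vanish, then (\ref{E}) reduces to $\omega=1$, and $a$ is not isolated.

Otherwise fix $k$ with a nonzero triple. Since $m\ge3$, the space $\LL_\ZZ$ is the hyperplane of $\mathbb R^4$ given by (\ref{tau}), and all triples are multiples of the $k$th. So $\omega=1$ and $\tau_k=t_k$ imply (\ref{E}). If $t_k=0$, take $q_1=q_2=0$ and $p_1p_2=1$. If $t_k\ne0$, take $p_i=1-\sigma_{ik}q_i/t_k$. By (\ref{omega}), $\omega=1$ becomes an equation $\alpha q_1+\beta q_2+\gamma q_1q_2=0$ with constant coefficients. The origin is never an isolated solution of such an equation.

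(c) The equations are homogeneous quadratics in $y$ set equal to their values at $(1,0)^T$, so they have the stated form. If all $S_{11}=0$, the line $y_2=0$ solves them. If the matrices are all multiples of one matrix with $S_{11}\ne0$, the solutions form a conic that is smooth at $(1,0)^T$.

In the remaining case, their span contains a matrix $S^0$ with $S_{11}^0=1$ and a nonzero matrix $S$ with $S_{11}=0$. The latter gives
\[
y_2(2S_{12}y_1+S_{22}y_2)=0 .
\]
So $y$ lies on the first axis or on one other line through the origin. Each such line meets $y^TS^0y=1$ in at most one pair of points. This proves (c) for $m=2$.

For $m=3$, the space $\LL_\ZZ$ has coordinates $(p_1,q_1,z)$ of one of two kinds.
\begin{itemize}
\item Testlet 1 is a doublet, $x^1=za^1$, and $\omega=p_1z$.
\item $\FF_1=\{j\}$, $x=p_1a+q_1c_1+ze_j$, and $\omega=p_1^2+q_1^2+z\ell(y)$, where $\ell$ is linear and $\ell(1,0)\ne0$.
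\end{itemize}
In both, $\omega=1$ determines $z$ continuously near $y=(1,0)^T$. Thus a curve of solutions $y$ through this point lifts to a curve through $a$, and $\pm(1,0)^T$ lift only to $\pm a$. At $y^*$, the equation $\omega=1$ has at most one solution $z$, unless we are in the second kind with $\ell(y^*)=0$ and $|y^*|=1$. In that event take $z=0$, which is feasible by Lemma \ref{lem:rot}.
\end{proof}

To test a vector $x$ for feasibility, let $R=C-xx^T$. Call $g$ \emph{linked} if $R[\BB_g,\BB_h]\ne0$ for some $h\ne g$. For linked $g$, let $w^g$ be a nonzero column of such a block.

\begin{lemma}\label{lem:feas}
The vector $x$ is feasible if and only if both of the following hold.
\begin{itemize}
\item[(a)] For each unlinked $g$, the block $R[\BB_g,\BB_g]$ is $vv^T$ plus a positive diagonal matrix, for some $v$.
\item[(b)] For some positive definite $\Psi$, all items of linked testlets satisfy $R_{ij}=\psi_{g_ig_j}w_iw_j$ for $i\ne j$, and $R_{jj}>\psi_{g_jg_j}w_j^2$.
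\end{itemize}
For rational $R$, this can be decided in polynomial time.
\end{lemma}

\begin{proof}
In any representation of $R$, the group loadings of a linked testlet are a nonzero multiple of $w^g$. The factor of an unlinked testlet may be taken uncorrelated with the others. This gives the equivalence.

In (a), suppose that at most two items have a nonzero off-diagonal entry. Then the condition says that the block is positive definite. Otherwise $v$ must be supported on these items, and $vv^T$ is determined by the off-diagonal entries and $v_i^2=R_{ij}R_{ik}/R_{jk}$.

In (b), the equations determine $\Psi$, except for $\psi_{gg}$ when $w^g$ has a single nonzero entry $w_j$. Positive definiteness is an open condition and is preserved when $\psi_{gg}$ increases. It may therefore be tested at $\psi_{gg}=R_{jj}/w_j^2$.
\end{proof}

\section{Proofs of the Results in Sections 3 and 4}

\begin{proof}[Proof of Theorem \ref{thm:probit}]
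The probit responses are $\mathbf 1\{Y_j^*\ge0\}$, where $Y^*$ follows (\ref{model}) with $\lambda=\mathbf 1$. Standardizing each $Y_j^*$ to unit variance maps the probit parameter space diffeomorphically onto the linear parameters with all $C_{jj}=1$.

The probit distribution is a smooth function of the means and correlations of the standardized vector. Conversely, $P(Y_j=1)$ has a positive derivative in the $j$th mean, and $P(Y_i=Y_j=1)$ has a positive derivative in the corresponding correlation. So this function is injective and has an injective derivative; compare Proposition 2 of Fang et al.\ (2021). All cell probabilities are positive, so the information is nonsingular exactly when their Jacobian is injective.

A linear parameter equivalent to one with unit variances also has unit variances. Likewise, a null vector of the Jacobian of $C$ is tangent to the set of such parameters. Hence each of the three properties holds for the probit parameter exactly when it holds for the standardized linear parameter. Rescaling the items changes none of them.
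\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the hypotheses fail, then N fails or $G=1$, and Theorem \ref{thm:Z} gives nonidentifiability. Otherwise, at almost every parameter:
\begin{itemize}
\item N holds and every testlet is in $\HH_3$;
\item $\HH_2=\{g:J_g\ge4\}$, and nonisolated testlets with $J_g\ge3$ have no free items;
\item $\sigma_{gh}\ne0$ for all open pairs.
\end{itemize}
An edge $\{g,h\}$ of $\ZZ$ gives $x^g=p_ha^g$ on $\LL$. So $\LL_\ZZ=\LL$, and (\ref{E}) reduces to $\omega=1$. Identifiability is thus equivalent to $\dim\LL=1$. For $G=2$, Condition E2 gives (a) and (b).

For $G\ge3$, let $z\ne0$ violate E1, with $z_k=q_g\sigma_{gk}$ for $k\neq g$. No testlet is then isolated. Suppose that all $q_g\ne0$. Then all $z_k\neq0$, so all correlations are nonzero. If $G\ge4$, we get $\sigma_{13}\sigma_{24}=\sigma_{14}\sigma_{23}$. If $G=3$ and testlet 1, say, is not a doublet, we get $\sigma_{23}=\sigma_{12}\sigma_{13}$. Both events have measure zero, which leaves the triangle of doublets.

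Suppose that some $q_g=0$. Then $z$ is supported on $g$, and all other $q_h$ are nonzero. Hence the open pairs form a star with center $g$. Also $z_k\ne q_k$ for every $k$, so all testlets are doublets.

Conversely, E1 fails for the triangle with $z=(\sigma_{12}\sigma_{13},\sigma_{12}\sigma_{23},\sigma_{13}\sigma_{23})^T$, and for the star with the unit vector of its center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Conditions N, Z1(a) and Z2, and the space $\LL_\ZZ$, are computed by linear algebra and graph search. In Proposition \ref{prop:Z}(c), $y^*$ lies on a rational line. So $y^*$, and then $x^*$, is a rational vector times the square root of a rational number. Thus $x^*x^{*T}$ is rational and Lemma \ref{lem:feas} applies. This gives polynomial time when $\HH_3\ne\emptyset$. A violation of Z1(b) is certified by its sign pattern, so the problem is in co-NP.

For hardness we reduce from {\sc Partition}, which is NP-complete (Karp, 1972). It asks whether given positive integers with total $T$ have a subset with sum $T/2$. Double each integer and append two copies of $-T$. This gives nonzero integers $n_1,\dots,n_r$ with sum zero. They have a nonempty proper subset with sum zero exactly when the answer is yes.

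Take $G=3r$ testlets of three items each, with all $b_j=\lambda_j=1$. Let $\ZZ$ consist of $r$ disjoint triangles. Make all testlets proportional, with $t_g=\delta n_i$ on the $i$th triangle, where $\delta=1/(2\sum_i|n_i|)$. Then $|t|^2\le3/4$. Choose one testlet from each triangle, and let $\nu$ be the indicator vector of the chosen testlets. Put
\[
\mu=\frac{\delta^2}{r},\qquad \Sigma=I+\frac{1-\mu}{r-1}\bigl(\mathrm{diag}(\nu)-\nu\nu^T\bigr).
\]
Then $\Sigma\nu=\mu\nu$ and $\Sigma\succeq I$ on $\nu^\perp$. So $\Sigma$ is a positive definite correlation matrix, and it obeys $\ZZ$. Conditions N and Z1(a) hold, and $\nu^Tt=0$.

Let $t'$ reverse the signs of $t$ on a nonempty proper set $K$ of triangles. Put $\Psi=\Sigma+tt^T-t't'^T$, and note that $\nu^Tt'=-2\delta\sum_{i\in K}n_i$. If this sum is nonzero, then
\[
\nu^T\Psi\nu\le r\mu-4\delta^2<0 .
\]
If it is zero, then $\Psi\nu=\mu\nu$ and $\Psi\succeq I-t't'^T\succ0$ on $\nu^\perp$, so $\Psi$ is positive definite. By Theorem \ref{thm:Z}, $\theta$ is identifiable if and only if the {\sc Partition} instance has no solution.
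\end{proof}

\end{document}
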